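# The Optimal Delay of Bayesian Quickest Change-Point Detection with Sampling Right Constraints, Uniformly in the Budget and the Rate of Change

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian quickest change detection when every observation consumes a sampling right. Two constraints are treated. Under the first, the observer has $N$ rights in total. We determine the optimal detection delay to first order as the false alarm probability $\alpha$ tends to zero, uniformly in $N$ and in the rate $\rho$ of the change, and we attain it with an explicit low-complexity algorithm. The delay has a phase transition at a critical budget $N^*$, which is close to $|\log\alpha|/I$ for small $\rho$; here $I$ is the Kullback–Leibler divergence. For rare changes and budgets above the transition, the delay is $|\log(\alpha\rho)|/I+4\kappa/(\rho(N-N^*))$, where $\kappa$ is an explicit ladder constant of the likelihood ratio walk. Under the second constraint, rights arrive at rate $p$ and are stored in a battery of capacity $C$. For rare changes we determine the optimal delay to first order, uniformly in $p$ and $C$. The same constant $\kappa$ appears, and greedy sampling can lose an unbounded factor.

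## I. Introduction

In Shiryaev's problem [2], the density of a sequence of observations changes from $f_0$ to $f_1$ at a geometric time with parameter $\rho$. The observer minimizes the average delay under a bound $\alpha$ on the false alarm probability. For fixed $\rho$ and $\alpha\to0$, the optimal delay is asymptotic to $|\log\alpha|/(I+d)$, where $I=D(f_1\|f_0)$ and $d=|\log(1-\rho)|$ [3].

A sensor that runs on a battery cannot observe in every slot. Geng, Bayraktar and Lai [1] modeled this by sampling rights and solved the resulting problems by dynamic programming. For a total budget of $N$ rights they bounded the delay by that of uniform sampling, and they left the design of a low-complexity algorithm open. For randomly replenished rights they proved that greedy sampling is first-order optimal when all parameters except $\alpha$ are fixed.

These results do not tell a designer how much delay a given budget costs. The sensor usually waits a long time for the change, so $\rho$ is small, and it is natural to choose the budget according to $\alpha$ and $\rho$. One therefore needs asymptotics that are uniform in these parameters. We provide them, with matching upper and lower bounds.

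For the limited constraint, Theorem 1 gives one formula for the optimal delay, valid for all $N\ge0$ and $\rho\le1/2$. Rights have two uses: searching for the change and confirming it. About $N^*$ rights must be reserved for confirmation, and the surplus determines how often the observer can search. For very rare changes, raising $N$ from $(1-\varepsilon)N^*$ to $(1+\varepsilon)N^*$ divides the delay by a factor of order $|\log\alpha|^2$. The algorithm that attains the formula alternates bursts of samples with sleeps of explicit length. It answers the question left open in [1].

For the stochastic constraint, Theorem 2 gives the optimal delay whenever the mean time to the change is long compared with the time needed to fill the battery. It shows how large a battery is needed. It also shows that the optimality of greedy sampling does not extend to batteries of that size.

Earlier sharp results on sparse sampling constrain the *average* number of observations. Repeated sequential tests separated by pauses go back to Assaf [4] and Assaf and Ritov [5] for Brownian motion; see also [6]. Banerjee and Veeravalli [7], [8] developed discrete-time versions and proved first-order optimality under a fixed average constraint. Our algorithms use this architecture. The closest recent work is by Cao [9]. Under Lorden's criterion and a vanishing average sampling rate, it shows that the delay is the sum of a verification time and a waiting time with a ladder constant. That constant differs from our Bayesian one (Remark 1). An average constraint allows unlimited sampling after the change, so it produces no critical budget and no competition between search and confirmation.

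We also mention Keller's variational treatment of error-free inspections [10], which the search part of our formula extends to noisy ones. Bayraktar and Kravitz [11] study hard budgets in continuous time and prove convergence to Shiryaev's value. Other analyses of energy harvesting detectors include [12], [13].

Section II describes the model. Sections III and IV treat the limited and the stochastic constraint. Section V gives an example and Section VI concludes. Proofs are in the appendices.

## II. Model

The change-point satisfies $P(\Lambda=k)=\rho(1-\rho)^{k-1}$ for $k\ge1$, with $0<\rho\le1/2$. Given $\Lambda$, the observations $X_k$ are independent, with density $f_0$ for $k<\Lambda$ and $f_1$ for $k\ge\Lambda$. We write $P_\infty$ for the law under which no change occurs.

The densities are fixed, distinct and mutually absolutely continuous. Let $L=f_1/f_0$. Let $S_j$ be a sum of $j$ independent copies of $\log L$, sampled from $f_0$ under $P_0$ and from $f_1$ under $P_1$. We assume that $E_1L^{\delta}<\infty$ for some $\delta>0$. Put
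$$I=E_1\log L,\quad \sigma^2=\mathrm{Var}_1\log L,\quad d=|\log(1-\rho)|,\quad B=|\log(\alpha\rho)|.$$

In slot $k$ the observer receives $\nu_k$ rights and then chooses whether to observe $X_k$ ($\mu_k=1$) or not ($\mu_k=0$). Her stock must satisfy
$$N_k=\min\{C,\,N_{k-1}+\nu_k-\mu_k\}\ge0 .$$
Let $\mathcal F_k$ contain everything known when $\mu_{k+1}$ is chosen, including any independent randomization. The alarm $\tau$ is an $(\mathcal F_k)$-stopping time. We study
$$\mathrm{ADD}^*=\inf\{E(\tau-\Lambda)^+:\ P(\tau<\Lambda)\le\alpha\},$$
where the infimum is over all admissible pairs $(\tau,\mu)$.

The posterior odds of a change satisfy $\Phi_0=0$ and $\Phi_k=e^d(\Phi_{k-1}+\rho)L_k$, where $L_k=L(X_k)^{\mu_k}$. For $\mathcal F_k$-measurable $Y\ge0$,
$$E[Y;\Lambda>k]=(1-\rho)^kE_\infty Y,\qquad E[Y;\Lambda\le k]=(1-\rho)^kE_\infty[\Phi_kY].\tag{1}$$
Let $\tau_\alpha=\inf\{k:\Phi_k\ge1/\alpha\}$.

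All limits are taken along arbitrary sequences of parameters with $\alpha\to0$, so they are uniform. The constants in $O(\cdot)$ and the generic constant $c>0$ depend only on $f_0,f_1$ and on quantities declared fixed.

Let $T=(\tau-\Lambda+1)^+$, so that $ET$ is within one of the average delay. Among the slots $\Lambda,\dots,\tau$, let $T_1$ be the number with an observation and $T_0$ the number without. We call $T_0$ the *idle time*. It is the only quantity that the constraints affect.

**Proposition 1.**

(a) *If $P(\tau<\Lambda)\le\alpha$, $H\ge B/(I+d)$ and $ET\le2H$, then $(I+d)ET\ge B+I\,ET_0-o(H)$.*

(b) *For every sampling strategy, $\tau_\alpha$ has false alarm probability at most $\alpha$, and $(I+d)ET\le B+I\,ET_0+O(\sqrt B)$.*

*Proof.* See Appendix A. ∎

In particular, the optimal delay without constraints is asymptotic to $B/(I+d)$.

We next define the constant that measures the cost of searching. Let $\zeta=\inf\{j\ge1:S_j<0\}$ and $Q=e^{S_\zeta}$, and put
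$$m=E_0\zeta,\quad q_1=1-E_0Q,\quad q_2=1-E_0Q^2,\qquad \kappa=\frac{m\,q_2}{2q_1^2},\quad \theta=\frac{q_1}{q_2}.$$
The Spitzer–Baxter identities [14, Chs. XII, XVIII] give
$$\kappa=\frac12\exp\Big\{\sum_{j\ge1}\frac1j\Big(1-E_0\big[((1-e^{S_j})^+)^2\big]\Big)\Big\}.$$

Our converses apply to all sampling strategies because of the following potential function.

**Lemma 1.** *For each $\varepsilon\in(0,1)$ there is a bounded, continuous, nondecreasing function $h$ on $[0,\infty)$ with $h(0)=0$ such that, for $0\le x\le x'$,*
$$h(x')-h(x)\ge\int_x^{x'}(1-\varepsilon-t)^+dt,\qquad E_0h(xL)\ge h(x)-\frac1{4\kappa}.$$

*Proof.* See Appendix B. ∎

**Remark 1.** For a single experiment, the minimax waiting constant of [9] is $m/q_1$. Since $q_1<q_2<2q_1$, our $\kappa$ lies strictly between one half of that constant and the constant itself.

## III. Problems with the Limited Sampling Right Constraint

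In this section $\nu_k\equiv0$, $N_0=C=N$ and $b=|\log\alpha|$.

### A. Optimal Delay

Let $\Psi(t)=E(\mathcal Z-t)^+$ for a standard normal variable $\mathcal Z$. For real $n$ define
$$g(n)=s\,\Psi\Big(\frac{n(I+d)-b}{s}\Big),\qquad s=\sigma\sqrt{\frac b{I+d}}.\tag{2}$$
This is the Gaussian approximation of the evidence that is still missing after $n$ post-change samples. The function $g$ is decreasing and log-concave, so there are unique numbers $N^*$ and $\beta$ with
$$g(N^*)=\kappa\beta,\qquad -g'(N^*)/g(N^*)=\beta .$$
Lemma 5 shows that
$$N^*=\frac{b+(1+o(1))\,s\sqrt{2\log b}}{I+d},\qquad \beta\sim\frac{(I+d)\sqrt{2\log b}}{s}.\tag{3}$$

With $\mathsf K_0,\mathsf K_1$ the modified Bessel functions of the second kind, let
$$W(y)=2\kappa e^{-y/2}\,\frac{\mathsf K_1(e^{-y/2})}{\mathsf K_0(e^{-y/2})},\qquad U(y)=\kappa e^{-y}+W(y).$$
Set $y(n)=\log(\kappa\beta/g(n))$ for $n\le N^*$ and $y(n)=\beta(n-N^*)$ for $n\ge N^*$. Finally, put
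$$G(n)=\kappa\beta e^{-y(n)},\qquad w(n)=\beta W(y(n)),\qquad u(n)=G(n)+w(n).$$

**Theorem 1.** *As $\alpha\to0$, uniformly in $N\ge0$ and $\rho\in(0,1/2]$,*
$$\mathrm{ADD}^*=(1+o(1))\,\frac{|\log(\alpha\rho)|+I\,u(N)/d}{I+d}.\tag{4}$$
*Algorithm 1 below attains this delay.*

*Proof.* The lower bound is proved in Appendix D and the upper bound in Appendix E. ∎

**Remark 2.** The formula has the following heuristic meaning. Measure time in units of $1/d$. Searching at rate $r$ causes an idle time $\kappa/r$ and depletes the budget at rate $r$. A change that finds $n$ rights in stock causes a further idle time $G(n)$. This suggests $u=G+\min_r\{\kappa/r+r|u'|\}$, that is, $u'=-(u-G)^2/(4\kappa)$. When $G$ is exponential, this Riccati equation is solved by Bessel functions.

**Corollary 1.** *Let $\alpha\to0$.*

(a) *For fixed $\rho$, $\ \mathrm{ADD}^*\sim\max\{b/(I+d),\ (b-NI)/d\}$.*

(b) *If $\rho\to0$, then $\mathrm{ADD}^*\sim B/I+u(N)/\rho$, where*
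$$u(N)\sim\begin{cases}g(N),&\beta(N-N^*)\to-\infty,\\ \beta\,U(t),&\beta(N-N^*)\to t\in\mathbb R,\\ 4\kappa/(N-N^*),&\beta(N-N^*)\to+\infty.\end{cases}$$

(c) *The unconstrained delay is attained to first order if and only if $u(N)=o(\rho B)$. When $\rho\to0$ and $N\ge(1+\varepsilon)b/I$ for a fixed $\varepsilon>0$, this means $N\rho B\to\infty$.*

*Proof.* Use (4), Lemma 5(i) and the asymptotics (9) of $W$. For (a), note that $u(N)=(b-N(I+d))^++o(b)$. ∎

For fixed $\rho$, [1, Prop. 2] shows that $N\ge b/d$ suffices to attain the unconstrained delay. Part (a) shows that the exact requirement is $N\ge(1-o(1))b/(I+d)$.

### B. Asymptotically Optimal Algorithm

Let $a(n)=\min\{\theta w(n),\sqrt\beta\}$.

**Algorithm 1.**

1. Sleep, that is, take no observation, for $\lceil a(N)/d\rceil$ slots.
2. Start a *burst*, with $n$ rights in stock. Observe in every slot until the product $Q$ of the likelihood ratios in this burst is less than 1. Let $n'$ be the remaining stock.
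3. Sleep for $\lceil(a(n')-a(n)Q)/d\rceil$ slots and return to step 2.

Sampling ends when the stock is exhausted. The alarm is raised at $\tau_\alpha$.

The algorithm stores only the odds, the current product and counters. No dynamic program has to be solved.

## IV. Problems with the Stochastic Sampling Right Constraint

Now the $\nu_k$ are i.i.d. Bernoulli($p$) with $0<p\le1/2$, independent of the change-point and the observations, and $N_0=C\ge1$. In this section $b=\log(p/(\alpha\rho))$, and $g$ is defined by (2) with this $b$ and with $d$ replaced by $0$.

### A. Optimal Delay

**Theorem 2.** *If $\alpha\to0$ and $\rho C/p\to0$, then, uniformly in the remaining parameters,*
$$\mathrm{ADD}^*=(1+o(1))\left[\frac{|\log(\alpha\rho)|}{I}+\frac\kappa p+\frac{1-p}{pI}\,g\Big(\frac C{1-p}\Big)\right].\tag{5}$$
*Algorithm 2 below attains this delay.*

*Proof.* The lower bound is proved in Appendix F and the upper bound in Appendix G. ∎

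The three terms are the unconstrained delay, the cost of searching, and the time spent waiting for rights during confirmation. For fixed $p$, (5) becomes $\max\{b/I,\ (b/I-C)/p\}$. If $C\ge(1+\varepsilon)b/I$, the third term is negligible, and a larger battery brings no first-order gain.

### B. Asymptotically Optimal Algorithm

Let $\eta=b^{-1/4}$ and $a=(1+\eta)\,md/(q_1p)$.

**Algorithm 2.** Run Algorithm 1 with $a(n)\equiv a$. If no right is available during a burst, wait for the next one and then continue the burst. We call such a waiting slot a *stall*.

**Remark 3.** Under greedy sampling the stock never increases, so it is empty at the change with probability at least $1-\rho C/(1-p)\to1$. After that, a sample is taken only when a right arrives. Apply Lemma 2 with $\Delta=(1-\varepsilon)b/(pI)$ and $x=(1-\varepsilon/2)b$. With the law of large numbers, it shows that greedy sampling has delay at least $(1-o(1))b/(pI)$ for every admissible stopping rule.

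For bounded $C$ this agrees with (5), in line with [1]. For fixed $p$ and $C\ge b/I$, greedy sampling loses a factor $1/p$. For $p\to0$ and $C\ge2b/I$, it loses an unbounded factor.

## V. Example

Suppose that each observation reports whether the change has occurred and is wrong with probability $\gamma<1/2$. Then $Q=\gamma/(1-\gamma)$ is constant and $m=1/(1-2\gamma)$. Hence
$$\kappa=\frac1{2(1-2\gamma)^2},\qquad\theta=1-\gamma .$$
When $\rho\to0$ and $N/|\log\alpha|\to\infty$, Theorem 1 gives
$$\mathrm{ADD}^*\sim\frac{|\log(\alpha\rho)|}{I}+\frac{2}{(1-2\gamma)^2\,\rho N}.$$
Keller's square-root rule [10] gives $2/(\rho N)$ for error-free inspections. Noise therefore multiplies the search delay by exactly $(1-2\gamma)^{-2}$. For $\gamma=0.1$ this factor is $1.5625$.

## VI. Conclusion

We have found the first-order optimal delay for every total budget and every rate $\rho\le1/2$. For rare changes we have also found it for every battery capacity and every Bernoulli arrival rate $p\le1/2$. Simple burst-and-sleep rules attain both results.

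Our theorems do not cover a fixed false alarm level, batch arrivals of rights, or the range in which $p>0$ and $\rho C/p$ does not tend to zero. The last of these is the transition between our two theorems.

## Appendix A. Proof of Proposition 1

We first fix a convention. The observations taken from slot $\Lambda$ onward are drawn in order from an infinite i.i.d. $f_1$ sequence. This sequence is independent of $\Lambda$, the pre-change data and the arrivals. Under $P$, the symbol $S_j$ denotes its log-likelihood ratio walk.

We often use Ville's inequality: a random walk whose increment $Y$ satisfies $Ee^{tY}\le1$, with $t>0$, ever exceeds $x$ with probability at most $e^{-tx}$. Since $E_1L^{-1}=1$, it gives
$$P_1(\min_jS_j<-x)\le e^{-x},\qquad P_1\big(\max_{j\le n}(S_j-S_n)>x\big)\le e^{-x}.\tag{6}$$
Since $E_0\sqrt L<1$, we also have $P_0(S_j\ge-x)\le e^{x/2-cj}$ and $P_1(S_j<x)\le e^{x/2-cj}$. Thus $\zeta$ has an exponential tail under $P_0$. Moreover, $\chi(x)=\inf\{j:S_j\ge x\}$ satisfies $E_1\chi(x)^2=O(x^2)$ for $x\ge1$.

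The next lemma is a form of the usual change-of-measure argument [3].

**Lemma 2.** *If $P(\tau<\Lambda)\le\alpha$, then for all $\Delta>0$ and real $x$,*
$$P(1\le T\le\Delta,\ S_{T_1}+dT\le x)\le\Delta\,\alpha\rho\,e^x .$$

*Proof.* The part of this event on which $\Lambda=j$ and $\tau=k$ has probability
$$\rho(1-\rho)^k\,E_\infty\Big[e^{d(k-j+1)}\prod_{i=j}^kL_i;\ \tau=k,\ e^{d(k-j+1)}\prod_{i=j}^kL_i\le e^x\Big].$$
This is at most $\rho e^x(1-\rho)^kP_\infty(\tau=k)$. For each $k$ there are at most $\Delta$ values of $j$. By (1), $E_\infty(1-\rho)^\tau=P(\tau<\Lambda)\le\alpha$. ∎

(a) Take $\Delta=H^2$ and $x=B-3\log H$. By Lemma 2 and Markov's inequality, $S_{T_1}+dT>x$ with probability $1-o(1)$. In all cases $S_{T_1}+dT\ge\min_jS_j$, which has mean at least $-1$ by (6). Wald's identity now gives $I\,ET_1+d\,ET\ge B-o(H)$. Add $I\,ET_0$ to both sides.

(b) The false alarm probability is $E(1+\Phi_{\tau_\alpha})^{-1}\le\alpha$. For $k\ge\Lambda$ we have $\Phi_k\ge\rho e^{d(k-\Lambda+1)}\prod_{i=\Lambda}^kL_i$. Hence $T_1\le\chi(B)$ and
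$$S_{T_1}+dT\le B+d+\max_{j\le\chi(B)}(S_j-S_{j-1})^+ .$$
The maximum has second moment at most $E_1\chi(B)\,E_1(\log L)^2=O(B)$. Apply Wald's identity and add $I\,ET_0$. ∎

## Appendix B. Proof of Lemma 1

All expectations here are under $P_0$. Let $\lambda=1/(4\kappa)$ and $q(x)=x-x^2/2$. Since $\lambda m=q_2\theta^2/2$,
$$\lambda m+Eq(xQ)-q(x)=\tfrac{q_2}2(x-\theta)^2.\tag{7}$$
Let $\varsigma_x=\inf\{j\ge0:xe^{S_j}<\theta\}$ and
$$h_0(x)=E\big[\lambda\varsigma_x+q(xe^{S_{\varsigma_x}})\big].$$
Then $h_0=q$ on $[0,\theta)$. Also $0\le h_0(x)=O(1+\log^+x)$, because $\theta\le1$ and $E\varsigma_x=O(1+\log^+x)$.

For $x\ge\theta$, the time $\varsigma_x$ is a strict descending ladder epoch. Hence $h_0(x)=\lambda m+Eh_0(xQ)$ for such $x$. Iterating with (7) and independent copies $Q_i$ of $Q$ gives
$$h_0(x)-q(x)=\tfrac{q_2}2\,E\sum_{i\ge0}\big((xQ_1\cdots Q_i-\theta)^+\big)^2 .$$
So $h_0-q$ is continuous and nondecreasing.

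We claim that $D(x):=\lambda+Eh_0(xL)-h_0(x)$ is nonnegative. It vanishes on $[\theta,\infty)$ by the Markov property, and it is bounded. Apply Dynkin's formula up to time $\zeta$. This is justified by the logarithmic growth of $h_0$ and the exponential tail of $\zeta$. With (7) we obtain
$$E\sum_{j<\zeta}D(xe^{S_j})=\lambda m+Eh_0(xQ)-h_0(x)=F(x):=\tfrac{q_2}2\big((\theta-x)^+\big)^2 .$$
By the duality lemma [14, XII.2], the finite measure $\sum_{j\ge0}P(\zeta>j,S_j\in\cdot)$ equals $\sum_{i\ge0}\mathsf H^{*i}$. Here $\mathsf H$ is the defective law, on $[0,\infty)$, of the first weak ascending ladder height. It follows that
$$D(x)=F(x)-\int F(xe^y)\,\mathsf H(dy)\ge0,$$
because $F$ is nonnegative and nonincreasing.

Now put $h(x)=\max_{y\le x}(h_0(y)-\varepsilon y)$. This function is bounded, continuous and nondecreasing, and $h(0)=0$. The increments of $h_0(y)-\varepsilon y$ dominate those of $q(y)-\varepsilon y$. So $h_0(y)-\varepsilon y$ increases on $[0,1-\varepsilon]$ and equals $h$ there, which gives the first inequality.

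For $y\le x$, the identity $EL=1$ gives
$$Eh(xL)\ge Eh_0(yL)-\varepsilon y\ge h_0(y)-\varepsilon y-\lambda .$$
Maximizing over $y$ gives the second inequality. ∎

We record the form in which the lemma is used. For $v>0$, $\phi\ge0$ and $\phi'\ge\phi+\rho$,
$$\begin{aligned}v^2h(\phi'/v)-v^2h(\phi/v)&\ge\rho\,[(1-\varepsilon)v-\min(\phi,v)-\rho],\\ E_0\,v^2h(\phi'L/v)-v^2h(\phi/v)&\ge-v^2/(4\kappa).\end{aligned}\tag{8}$$
Also $\sup_x|h(rx)-h(x)|\to0$ as $r\to1$, since $h$ is continuous and has limits at $0$ and $\infty$.

## Appendix C. Auxiliary Estimates

The first estimate separates the idle time caused by searching from the idle time caused by a shortage of rights. Define
$$\Xi(v)=E_\infty\sum_{k<\tau}(1-\rho)^k(1-\mu_{k+1})\min(\Phi_k,v).$$

**Lemma 3.** *If $v\ge\rho$ and $v/(\rho x)\to0$, then, for every strategy,*
$$\Xi(v)\le E\min(T_0,x)+o(ET_0)+o(v/\rho).$$

*Proof.* By (1), $\Xi(v)=E\sum_{\Lambda\le k<\tau}(1-\mu_{k+1})\min(1,v/\Phi_k)$. Let $\delta=(v/(\rho x))^{1/4}$ and $R=\#\{k\ge\Lambda:\Phi_k\le v/\delta\}$. The sum is at most
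$$\min(T_0,x)+(R-x)^++\delta T_0 .$$

Let $\ell=\lceil2v/(\delta\rho)\rceil$. Condition on $\Lambda$ and on the history up to a stopping time $k\ge\Lambda$. We have $\Phi_{k+\ell}\ge\rho\sum_{j=k+1}^{k+\ell}\prod_{i=j}^{k+\ell}L_i$, and the reciprocal of each product has conditional mean 1. By the inequality between arithmetic and harmonic means, $1/\Phi_{k+\ell}$ has conditional mean at most $1/(\rho\ell)\le\delta/(2v)$.

After the change, $1/\Phi$ is a supermartingale. So, with conditional probability at least $1/2$, $\Phi$ exceeds $v/\delta$ at all times from $k+\ell$ onward. Hence $P(R>j\ell)\le2^{-j}$ and
$$E(R-x)^+\le ER^2/x\le6\ell^2/x=O(\delta^2v/\rho).\qquad∎$$

**Lemma 4.** *Fix $K$ and define $g$ by (2). As $b\to\infty$, uniformly in $d\in[0,\log2]$, in integers $n\ge0$ and in $|x|,|x'|\le K(b+n)^{1/3}$,*
$$E_1(b+x-S_n-dn)^+=(1+o(1))\,g(n+x')+O((b+n)^{-10}).$$

*Proof.* We use two standard results for i.i.d. sums with a two-sided exponential moment [15, Chs. III, VIII].

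- Bernstein's inequality: $P_1(S_n-nI\le-v)\le e^{-c\min(v^2/n,\,v)}$ for $v>0$.
- Cramér's theorem: the ratio of $P_1(S_n-nI<-v\sigma\sqrt n)$ to $P(\mathcal Z>v)$ tends to 1, uniformly for $v\le o(n^{1/6})$.

Let $t=(n(I+d)-b)/s$.

If $t\le-\log b$, both the expectation and $g(n+x')$ equal $s|t|+O(\sqrt b)$, which is $(1+o(1))s|t|$.

If $t\ge\log b$, both are $O((b+n)^{-10})$, by Bernstein's inequality and the Gaussian tail bound.

If $|t|\le\log b$, then $\sigma\sqrt n=s(1+O(b^{-1/2}\log b))$. The expectation equals
$$\sigma\sqrt n\int_{t'}^\infty P_1(S_n-nI<-v\sigma\sqrt n)\,dv,\qquad t'=t+O(b^{-1/6}).$$
Use Cramér's theorem for $v\le3\log b$ and Bernstein's inequality for larger $v$. This gives $(1+o(1))s\Psi(t')+O(b^{-10})$. Since $|\Psi'|/\Psi=O(1+|t|)$, a shift of order $b^{-1/6}$ changes $\Psi$ by a factor $1+o(1)$. ∎

We now turn to the functions of Section III. We have $\mathsf K_0'=-\mathsf K_1$, $(z\mathsf K_1)'=-z\mathsf K_0$ and $\mathsf K_1>\mathsf K_0$. These facts and the standard expansions at $0$ and $\infty$ [16, Ch. 10] give
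$$U'=-\frac{W^2}{4\kappa},\qquad -c_0W\le W'<0,\qquad W(y)\sim\begin{cases}2\kappa e^{-y/2},&y\to-\infty,\\ 4\kappa/y,&y\to+\infty,\end{cases}\tag{9}$$
for a constant $c_0\ge1$. The bound on $W'$ follows from $W'/W=\frac z2(\mathsf K_0/\mathsf K_1-\mathsf K_1/\mathsf K_0)$, where $z=e^{-y/2}$.

**Lemma 5.** *As $b\to\infty$, uniformly in $\rho$:*

(i) *The relations (3) hold, and $y(N^*+t/\beta)\to t$ uniformly on compact sets.*

(ii) *$|u'|\le w^2/(4\kappa)$, and $w(n)\ge c/(b+n)$ for $n\ge0$. Each of $G,w,u,a$ is nonincreasing and satisfies $f(n-j)\le e^{c_0\beta j}f(n)$ for $j\ge0$.*

(iii) *For fixed $K$, uniformly in integers $n\ge0$ and $|x|\le K(b+n)^{1/3}$,*
$$E_1(b+x-S_n-dn)^+=G(n)+o(u(n)).$$

*Proof.* Let $t^*=(N^*(I+d)-b)/s$. The defining equations give $\Psi(t^*)^2/|\Psi'(t^*)|\asymp1/b$, so $t^*\sim\sqrt{2\log b}$. Since $|\Psi'(t)|/\Psi(t)\sim t$ as $t\to\infty$, we obtain (3). We also obtain $-g'/g\sim\beta$ on every interval $N^*+O(1/\beta)$. This proves (i).

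Log-concavity gives $0<y'\le\beta$, so (ii) follows from (9).

We have $g=G$ for $n\le N^*$ and $g\le G$ everywhere. By (i), $g\sim G$ when $y(n)$ is bounded. By (9), $G=o(w)$ when $y(n)\to\infty$. Thus $g=G+o(u)$, and (iii) follows from Lemma 4 and (ii). ∎

## Appendix D. Proof of the Lower Bound in Theorem 1

Let $H=(B+Iu(N)/d)/(I+d)$. Consider strategies with $P(\tau<\Lambda)\le\alpha$ and $ET\le2H$. By Proposition 1(a), it suffices to show that $ET_0\ge u(N)/d-o(H)$. We pass to subsequences freely.

There is nothing to prove if $u(N)/d=o(H)$. So assume that $H=O(u(N)/d)$. We show that
$$d\,ET_0\ge(1-o(1))\,u(N).\tag{10}$$

**Step 1: confirmation.** Let $n=N_{\Lambda-1}$, which is independent of $S$. Apply Lemma 2 with $\Delta=b/d$ and $x=b-10\log b$, and use (6). Outside an event of probability $O(b^{-9})$,
$$S_{T_1}+dT\ge b-10\log b,\qquad S_{T_1}+dT_1\le S_n+dn+10\log b .$$
When $T>\Delta$, the first inequality follows from $\min_jS_j\ge-10\log b$. The second uses $T_1\le n$.

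Subtract the two inequalities. On the exceptional event, use the Cauchy–Schwarz inequality and the bound $(b-S_n-dn)^+\le b-\min_jS_j$. We obtain
$$E(dT_0-1)^+\ge E\,\Gamma(N_{\Lambda-1})-O(b^{-4}),\qquad \Gamma(n):=E_1(b-21\log b-S_n-dn)^+.\tag{11}$$
By Lemma 5(iii), $\Gamma=G+o(u)$.

If $\beta(N-N^*)\to-\infty$, then $w=o(G)$ uniformly on $n\le N$. In that case (11) proves (10).

**Step 2: scaling in the remaining cases.** Fix $\varepsilon\in(0,1/4)$. We choose a scale $M$, a floor $n_0$, and functions $\tilde G,\tilde W$ of the variable $t=(n-N^*)/M$.

- *Case 1: $\beta(N-N^*)\to t_0\in\mathbb R$.* Take $M=1/\beta$, $\tilde G=\kappa e^{-t}$ and $\tilde W=W$. Fix $Y>|t_0|+1$ with $(1-3\varepsilon)U(-Y)<\kappa e^Y$, and let $n_0=\lfloor N^*-YM\rfloor$.
- *Case 2: $\beta(N-N^*)\to\infty$.* Take $M=N-N^*$, $t_0=1$, $\tilde G=0$ and $\tilde W=4\kappa/(t+\varepsilon)$. If $M\le b^3$, let $n_0=\lfloor N^*\rfloor$. If $M>b^3$, let $n_0=-1$, a level that is never reached, and redefine $\Gamma\equiv0$.

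Put $\tilde U=\tilde G+\tilde W$. In both cases $\tilde U'=-\tilde W^2/(4\kappa)$. For $n_0\le n\le N$, the variable $t$ stays in a compact interval on which $\tilde W$ is smooth and positive.

Moreover $M\to\infty$ and $u(N)\asymp1/M$. Since $u(N)/d\ge cH\to\infty$, we have $\rho M\to0$. By (11) and Lemma 5,
$$E\,\Gamma(N_{\Lambda-1})\le E(dT_0-1)^++o(1/M),\qquad M\Gamma(n)\ge\tilde G(t)-o(1)\quad(n_0<n\le N).\tag{12}$$

**Step 3: a subsolution.** Let $v_n=(1-2\varepsilon)\tilde W(t)/M$ and $\bar v=\max_{n_0\le n\le N}v_n\asymp1/M$. Define
$$V(\phi,n)=(1-3\varepsilon)\tilde U(t)/M+v_n^2\,h(\phi/v_n).$$
Let $\phi'=e^d(\phi+\rho)$ and $n>n_0$. For a slot without an observation, (8) gives
$$\begin{aligned}(1-\rho)V(\phi',n)-V(\phi,n)&\ge-\rho\Big[\min(\phi,\bar v)+\frac{(1-3\varepsilon)\tilde G-2\varepsilon^2\tilde W+o(1)}M\Big]\\&\ge-\rho\,[\min(\phi,\bar v)+\Gamma(n)].\end{aligned}$$
For a slot with an observation, use (8), $v_{n-1}/v_n\to1$ and $\rho V=o(M^{-2})$. They give
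$$(1-\rho)E_0V(\phi'L,n-1)-V(\phi,n)\ge\frac{(\varepsilon-4\varepsilon^2)\tilde W^2}{4\kappa M^2}-o(M^{-2})\ge0 .$$

When $n_0\ge0$, we also have
$$\sup_\phi V(\phi,n_0)\le\min_{0\le n\le n_0}\Gamma(n).\tag{13}$$
Indeed, the right side is at least $(1-o(1))G(n_0)$. In Case 1, (13) follows from the choice of $Y$. In Case 2 it follows from $G(n_0)\ge\kappa\beta$ and $\beta M\to\infty$.

**Step 4: summation.** Let $\tau'$ be the minimum of $\tau$ and the first time at which $N_k=n_0$. By Step 3, the process
$$(1-\rho)^kV(\Phi_k,N_k)+\rho\sum_{i<k}(1-\rho)^i\big[(1-\mu_{i+1})\min(\Phi_i,\bar v)+\Gamma(N_i)\big],$$
stopped at $\tau'$, is a bounded $P_\infty$-submartingale.

On $\{\tau'=\tau\}$, the terminal value of its first term contributes $O(\alpha/M)$ to the expectation. On $\{\tau'<\tau\}$, (13) bounds that term by $\rho\sum_{i\ge\tau'}(1-\rho)^i\Gamma(N_i)$. Therefore
$$V(0,N)\le O(\alpha/M)+\rho\,\Xi(\bar v)+E\,\Gamma(N_{\Lambda-1}).$$

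Apply Lemma 3 with $x=1/d$, together with (12) and $d\,ET_0=O(1/M)$. This gives
$$V(0,N)\le E\min(dT_0,1)+E(dT_0-1)^++o(1/M)=d\,ET_0+o(1/M).$$
Finally, $MV(0,N)\to(1-3\varepsilon)\tilde U(t_0)$. As $\varepsilon\to0$, this tends to $U(t_0)$ in Case 1 and to $4\kappa$ in Case 2. In each case that is the limit of $Mu(N)$, so (10) holds. ∎

## Appendix E. Proof of the Upper Bound in Theorem 1

By Proposition 1(b), it suffices to prove that Algorithm 1 satisfies
$$d\,ET_0\le(1+o(1))\,u(N)+O(d).\tag{14}$$

Consider a virtual schedule that ignores the alarm and continues with imaginary observations when the stock becomes zero or negative. It agrees with the real schedule until the alarm or the exhaustion of the stock. Hence $dT_0$ is at most the sum of two charges:

- the *sleep charge*, which is $d$ times the number of virtual sleeping slots from $\Lambda$ onward;
- the *exhaustion charge*, which is $d$ times the number of slots in $[\Lambda,\tau]$ after the real stock has run out.

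A *cycle* consists of a burst and the following sleep. Fix a cycle that starts before the change with $n$ rights, and write $a,w,u,G$ for their values at $n$. Let $\zeta$ and $Q$ describe its burst in the absence of a change, and let $Z$ be $d$ times the length of its sleep. Lemma 5(ii) gives
$$a(1-Q)\le Z\le a(e^{c_0\beta\zeta}-Q)+d.\tag{15}$$
The probability that the change falls in this cycle is $\varpi=1-E_0e^{-d\zeta-Z}$. Since $a\le\sqrt\beta\to0$, it satisfies $\varpi\ge\max\{\rho,(1-o(1))q_1a\}$. All estimates below are uniform in $n$.

**Step 1: exhaustion charge.** A sleep of $z$ slots adds at least $dz$ to $\Phi$. By induction, $\Phi\ge a(n)$ at the start of a burst with $n$ rights, and this remains true until the burst ends.

Let $n'$ be the virtual stock at the change. Let $n''$ be the stock at the start of the burst that is running at the change, or at the start of the next burst if the change occurs during a sleep.

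If $n'\ge1$, the odds after the last real observation are at least $a(n'')e^{S_{n'}+dn'}$. Also $|\log a(n'')|\le2\log(b+n'')$. So the expected charge is at most
$$E_1\big(b+2\log(b+n'')-S_{n'}-dn'\big)^++d .$$
By Lemma 5(iii), this is $G(n')+o(u(n'))+d$, unless $n''>b$ and $n'<n''/2$. That exception requires a change late in the burst of our cycle, with $n''=n$. It has probability $O(\rho e^{-cn})$ and charge $O(n)$, so it contributes $o(\varpi u)$.

If $n'\le0$, then $\Phi_{\Lambda-1+j}\ge e^{dj}-1$. The charge is then at most $b+\log2+d\le(1+o(1))G(n')$.

In all cases $n'\ge n-\zeta$. By (15),
$$E_0\big[(1-e^{-d\zeta-Z})(e^{c_0\beta\zeta}-1)\big]=O(\beta(a+d))=o(\varpi).$$
By Lemma 5(ii), a change in this cycle therefore contributes at most $\varpi[G+o(u)+d]$ to the expected exhaustion charge.

**Step 2: sleep charge.** Let $J(n)$ be the expected sleep charge from a fresh post-change burst with $n$ rights. Changing measure at $\zeta$ gives $J(n)=E_0[Q(Z+J(n-\zeta))]$. Iterate this using (15) and $E_0Q(1-Q)=q_2-q_1$. The resulting geometric series gives
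$$J(n)\le(1+o(1))\,a\,\frac{q_2-q_1}{q_1}+O(d).$$

Each slot is the change-point with conditional probability $\rho\le d$. So a change during the sleep of our cycle contributes at most
$$E_0\Big[\frac{Z(Z+d)}2+ZJ(n-\zeta)\Big]\le(1+o(1))\,a^2\Big[\frac{2q_1-q_2}2+q_2-q_1\Big]+O(d(a+d)).$$
The bracket on the right equals $q_2/2$.

A change in the $j$th slot of the burst has probability at most $\rho P_0(\zeta\ge j)$. The burst then ends after $i$ further samples with probability at most $P_1(S_i<0)\le e^{-ci}$. The conditional sleep charge is therefore $O(ae^{c_0\beta j}+d)$. Summing over $j$ gives $O(d(a+d))$.

Since $a\le\theta w$, the total contribution to the sleep charge is at most $\varpi[(1+o(1))w/2+O(d)]$.

**Step 3: depletion of the stock.** If $a=\theta w$, Lemma 5(ii) gives
$$E_0u(n-\zeta)-u\le(1+o(1))\frac{mw^2}{4\kappa}=(1+o(1))\frac{q_1aw}2\le(1+o(1))\frac{\varpi w}2 .$$
If $a=\sqrt\beta$, the left side is $O(\beta u)=o(\varpi u)$.

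**Step 4: iteration.** Fix $\varepsilon>0$ and a large constant $K$, and let $\bar F(n)=(1+\varepsilon)u(n)+Kd$. Let $r(n)$ be the expected charge due to a change in the cycle. Steps 1–3 give
$$r(n)+E_0\big[e^{-d\zeta-Z}\bar F(n-\zeta)\big]-\bar F(n)\le\varpi\Big[-\frac\varepsilon2u+o(u)+O(d)-Kd\Big]\le0 .$$
Iterating over cycles, the expected total charge is at most $\bar F(N)$, given that no change occurs in the initial sleep.

A change in the initial sleep has probability at most $a(N)+d$. Its conditional charge is at most $G(N)+o(u(N))+O(a(N)+d)$. Since $(a(N)+d)^2=o(u(N))+O(d)$ and $\varepsilon$ is arbitrary, (14) follows. ∎

## Appendix F. Proof of the Lower Bound in Theorem 2

Let $H$ be the bracket in (5), and let $\omega=\frac{1-p}{pI}g(C/(1-p))$ be its last term. Then $b/I+\kappa/p\le H=O(b/p)$. Also $d=o(p)$ and $dC\to0$.

Consider strategies with $P(\tau<\Lambda)\le\alpha$ and $ET\le2H$, and put $x=b^{1/3}/p$. By Proposition 1(a), it suffices to prove
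$$E(T_0-x)^+\ge\omega-o(H),\qquad E\min(T_0,x)\ge\kappa/p-o(H).\tag{16}$$

We use Ville's inequality for the increments $\nu_k-(1+\eta)p$ and $(1-\eta)p-\nu_k$, with exponent $\eta$. We also use it for $\log L-(1+\eta)I$ and $(1-\eta)I-\log L$ under $P_1$, with exponent $c\eta$. Each of these four walks stays below $b^{1/3}$ with probability $1-O(b^{-10})$.

**First inequality.** If $C>2b/I$, then $\omega=o(H)$. Otherwise let $n=\lceil C/(1-p)\rceil$. On $\{T\ge1\}$, outside an event of probability $O(b^{-9})$, the following three inequalities hold:
$$\begin{aligned}S_{T_1}+dT&\ge b-20\log b,\\ T_1&\le C+(1+\eta)p(T_0+T_1)+b^{1/3},\\ S_{T_1}&\le S_n+(1+\eta)I(T_1-n)^++b^{1/3}.\end{aligned}$$
The first follows from Lemma 2 and Markov's inequality with $\Delta=b^{10}/p$. The other two follow from the bounds just stated and (6).

The second inequality gives
$$(T_1-n)^+\le(1+o(1))\frac{pT_0}{1-p}+O(\eta pb+b^{1/3}).$$
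Insert this in the other two, using $dT\le dT_0+dn+d(T_1-n)^+$. For a constant $K$ we obtain
$$(T_0-x)^+\ge(1-o(1))\frac{1-p}{pI}\,(b-Kb^{1/3}-S_n)^+-O(\eta b).$$
The event $\{T\ge1\}$ is independent of $S$ and has probability at least $1-\alpha$. By the Cauchy–Schwarz inequality, the exceptional event costs $o(1/p)$. Lemma 4 now gives the first inequality in (16).

**Second inequality.** It is trivial if $1/p=o(H)$, so we may assume that $p\to0$. Let $v=2\kappa\rho/p$. Then $v\to0$ and $\rho=o(v)$.

Fix $\varepsilon>0$ and put $V(\phi)=v^2h(\phi/v)$. By (8), under $P_\infty$,
$$\begin{aligned}(1-\rho)E_\infty[V(\Phi_{k+1})\mid\mathcal F_k]-V(\Phi_k)\ge{}&\rho(1-2\varepsilon)v-\rho(1-\mu_{k+1})\min(\Phi_k,v)\\&-\mu_{k+1}(1+o(1))\frac{v^2}{4\kappa}.\end{aligned}$$
Multiply by $(1-\rho)^k$ and sum over $k<\tau$. We have $\rho E_\infty\sum_{k<\tau}(1-\rho)^k\ge1-\alpha$. Summation by parts in the stock constraint gives
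$$E_\infty\sum_k(1-\rho)^k\mu_{k+1}\le C+p/\rho=(1+o(1))\,2\kappa/v .$$
Since $V=O(v^2)$, it follows that $\rho\,\Xi(v)\ge(1/2-2\varepsilon-o(1))v$. Equivalently,
$$\Xi(v)\ge(1-4\varepsilon-o(1))\,\kappa/p .$$
Lemma 3 applies because $v/(\rho x)=2\kappa b^{-1/3}\to0$. Letting $\varepsilon\to0$ completes (16). ∎

## Appendix G. Proof of the Upper Bound in Theorem 2

We keep the notation of Appendix F. By Proposition 1(b), it suffices to show that Algorithm 2 satisfies $ET_0\le\kappa/p+\omega+o(H)$. Idle slots are sleeping slots or stalls. We let the schedule continue after the alarm. If $C\le2b^{1/3}$, then $H\asymp b/p$, so errors of order $b^{1/3}/p$ are negligible in that case.

In a run without a change, let cycle $i$ have $\zeta_i$ samples, $z_i$ sleeping slots and $A_i$ arrivals during its sleep. These triples are i.i.d., and $z_i=O(1/p)$. Let $\vartheta=E_0e^{-dz_1}$. Then
$$1-\vartheta\sim d\,E_0z_1\ge dm/p .$$
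The probability that no change precedes cycle $i$ is at most $\vartheta^{i-1}$.

**Step 1: the battery is nearly full at the change.** Let $D=C-N_{\Lambda-1}$, and let $D_i$ be the deficit at the start of cycle $i$. Then $D_1=0$ and $D_{i+1}\le(D_i+\zeta_i-A_i)^+$. For $t=c\eta$ with $c$ small,
$$E\,e^{t(\zeta_1-A_1)}\le E_0\exp\Big\{t\zeta-(1-e^{-t})(1+\eta)\frac{m(1-Q)}{q_1}\Big\}=1-t\eta m+O(t^2)\le1-c'\eta^2$$
for some $c'>0$.

Given the past and $\zeta_i$, cycle $i$ has mean length $O(\zeta_i/p)$. If the change falls in this cycle, then $D\le D_i+\zeta_i$. Also
$$e^{tD_i}\le\sum_{r=1}^i\prod_{j=r}^{i-1}e^{t(\zeta_j-A_j)}.$$
Weight cycle $i$ by $\prod_{j<i}e^{-dz_j}$, which bounds the probability of reaching it before the change. We obtain
$$E\,e^{tD}\le1+O(\rho/p)\sum_{i\ge r\ge1}\vartheta^{r-1}(1-c'\eta^2)^{i-r}=O(\eta^{-2}).$$
Hence $P(D>b^{1/3})=O(b^{-10})$.

**Step 2: sleeping slots.** Starting from a fresh post-change burst, the expected number of sleeping slots is $J=E_0[Qz_1]/q_1$. Changes during sleeps other than the initial one therefore contribute at most
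$$\frac\rho{1-\vartheta}\,E_0\Big[\frac{z_1(z_1+1)}2+z_1J\Big]\le(1+o(1))\frac{a\,q_2}{2dq_1}+O(1)=(1+o(1))\frac\kappa p+O(1).$$

For any other position of the change, the conditional expected number of sleeping slots is $O(1/p)$. There are three such positions:

- The initial sleep has probability $O(\rho/p)=o(1)$.
- A sampling slot has probability at most $\rho m/(1-\vartheta)=O(p)$.
- A stall requires $D=C$, which has probability $o(1)$ unless $C\le b^{1/3}$.

Together they contribute $o(H)$.

**Step 3: stalls.** Let $T_s$ be the number of stalls in $[\Lambda,\tau]$, and suppose that $T_s\ge1$. Let $j$ be the number of post-change samples before the last of these stalls.

As in Appendix E, $\Phi\ge a\ge\rho/p$ during bursts. So the odds after the $i$th post-change sample are at least $ae^{S_i}$. No alarm was raised at the first $j$ samples. Hence $S_i<b$ for $i\le j$, and $j<\chi(b)$.

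Let $A(k)$ count the arrivals in the first $k$ post-change slots that belong to bursts. These arrivals are i.i.d. Bernoulli($p$). Put $Y=\sup_{k\ge0}[(1-\eta)pk-A(k)]$.

The battery cannot overflow during a burst, its stock does not decrease during a sleep, and it is empty at a stall. Therefore $C-D+A(j+T_s)-j\le0$, which gives
$$(1-\eta)pT_s\le(1-p)j+\eta p\,\chi(b)-(C-D-Y).\tag{17}$$

Let $n=\lfloor(C-2b^{1/3})^+/(1-p)\rfloor$. Outside an event of probability $O(b^{-10})$, we have $D\le b^{1/3}$, $Y\le b^{1/3}$ and
$$S_i\ge S_n+(1-\eta)I(i-n)-b^{1/3}\quad\text{for all }i\ge n .$$
On this good event, (17) and $S_j<b$ give
$$(1-\eta)pT_s\le\frac{1-p}{(1-\eta)I}\,(b+b^{1/3}-S_n)^++\eta p\,\chi(b)+(2b^{1/3}-C)^+ .$$
On the exceptional event, use $(1-\eta)pT_s\le\chi(b)+Y$, whose $L^2$ norm is $O(b)$.

By Lemma 4, $ET_s\le(1+o(1))\omega+o(H)$. Together with Step 2, this proves the required bound on $ET_0$. ∎
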